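# Bracketing the Relic Density at the ILC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive closed-form upper and lower limits on the neutralino relic density from three ILC measurements: the selectron mass, the mean energy of its decay electron, and its pair production cross section. The limits hold for a continuous family of bino–slepton spectra with $\tan\beta\ge10$. They allow arbitrary masses, flavor mixings and CP phases for the unobserved superpartners above a scale $\Lambda$, and they require no scan, prior or neutralino mixing angle. We work at tree level, at leading order in the velocity expansion, and to order $\Lambda^{-2}$ in amplitudes. For $\Lambda=2$ TeV, the whole unobserved sector can move $\Omega_\chi h^2$ only within a band of half-width 0.5%. The total parametric error is then below 1.5% or 1.0% under any prior, for two stated sets of measurement errors. The best complete 500 GeV forecast known to us, obtained for a different spectrum, is 1.8%.

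## 1. DARK MATTER AND LIGHT SLEPTONS

The cosmic microwave background now fixes the dark matter density to one percent [1]:

$$\Omega_\chi h^2=0.1200\pm0.0012 . \tag{1}$$

If the dark matter is a thermal relic, this number can also be computed from masses and couplings. Comparing the two values would test both the identity of the particle and the history of the universe at temperatures of a few GeV.

Birkedal et al. [2] estimated how well the LHC and the ILC could supply the computed value for the lightest neutralino $\chi$ of the minimal supersymmetric Standard Model (MSSM). Their main example, point B′, has a bino-like $\chi$ just below the right-handed sleptons. The LHC has excluded the light gluino and squarks of that point, but its annihilation mechanism survives. With the other superpartners heavy, a bino accompanied by right-handed sleptons still reproduces (1) for masses of about 130–430 GeV, with a typical splitting of 5% [3]. The lower part of this window is within reach of a 500 GeV ILC (ILC500).

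## 2. PREDICTING THE RELIC DENSITY AT COLLIDERS

The main obstacle to a prediction is the large number of parameters that remain unmeasured. Ref. [2] examined them one at a time. Baltz et al. [4] sampled 24 flavor- and CP-conserving parameters around four benchmarks. Their best case, LCC1, gave 1.8% at ILC500, and 0.24% once 1 TeV data were added. Lehtinen et al. [5] found 3.4% at a stau coannihilation point. That error was dominated by the bino content of $\chi$, and sampling the unobserved states shifted the mean by a similar amount. Martyn [6] obtained 1.7–6.7% from the stau mass error alone, and a fit with CP phases gave $0.116<\Omega_\chi h^2<0.19$ [7]. Each of these is a numerical result at a chosen point. We replace such estimates by inequalities that hold throughout a region.

The observed states are $\chi$, of mass $m$, and $n$ right-handed sleptons $\phi$ of mass $M$. These are the selectron alone ($n=1$), or the selectron and a degenerate smuon ($n=2$). Besides gauge couplings they have the interactions

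$$\mathcal L=-\left(y\,\phi\,\bar\ell P_L\chi+{\rm h.c.}\right)-\tfrac12\kappa g'^2|\phi|^2H^\dagger H,\qquad \kappa=|\cos2\beta| . \tag{2}$$

We treat $y$ as a measured quantity and do not impose $y=\sqrt2g'$. Define $\Delta=M-m$, $\delta=\Delta/m$, $r=1+\delta$ and $q=y^2/2g'^2$. Our region is

$$m\ge130\ {\rm GeV},\quad M\le250\ {\rm GeV},\quad 0.02\le\delta\le0.10,\quad 0.95\le q\le1.05 . \tag{3}$$

We assume that $\tan\beta\ge10$, and that $|\mu|$, $m_A$ and all other superpartner masses exceed a scale $\Lambda\ge1$ TeV. The light sleptons do not mix with heavy ones. Their Yukawa and trilinear couplings are neglected, as are all quark and lepton masses except $m_t$. The other trilinear couplings are at most of the order of the heavy masses. The heavy sector is otherwise arbitrary.

Throughout, $\Omega_\chi$ denotes the solution of the standard coannihilation equation [8] with tree-level cross sections. We keep the leading term in the velocity expansion for each initial state and each heavy-sector operator, and we expand amplitudes through order $\Lambda^{-2}$. We use $g'^2=0.128$, $s_W^2=0.231$, and $(m_W,m_Z,m_h,m_t)=(80.4,\,91.2,\,125,\,173)$ GeV.

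Let $\Omega_0$ be the relic density computed from (2) alone, with $\kappa=0.99$ and the measured values $(y_0,\delta_0,M_0)$. Our result is that, whenever the true and measured values lie in (3),

$$\frac{e^{-D-\eta}}{\Omega_0h^2}\ \le\ \frac1{\Omega_\chi h^2}\ \le\ \frac{e^{D+\eta}}{\Omega_0h^2}+\rho , \tag{4}$$

$$D=4\left|\ln\frac y{y_0}\right|+4.5\left|\ln\frac\delta{\delta_0}\right|+5\left|\ln\frac M{M_0}\right| . \tag{5}$$

All unmeasured parameters are contained in $\eta$ and $\rho$. For $\Lambda=2$ TeV one may take $\eta=0.0027$ and $\rho=0.037$.

In Section 3 we derive (5), in Section 4 we compute $\eta$ and $\rho$, and in Section 5 we insert the experimental errors. The coannihilation cross sections are known [9], as is the measurement of $y$ in selectron production [10, 11]. The comparison argument we use is a standard one for differential equations. To our knowledge, the uniform bounds (4) and (5) are new.

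## 3. ANALYSIS FOR THE OBSERVED STATES

We first show that bounds on the annihilation rate carry over to $\Omega_\chi$. We then bound the response of the rate to each parameter.

Let $x=m/T$, and let $Z$ be $m$ times the number of superpartners per unit entropy. Then

$$Z'=-L\,(Z^2-Z_{\rm eq}^2),\qquad L=\sqrt{\frac\pi{45}}\,\frac{M_{\rm Pl}\,g_*^{1/2}\sigma_{\rm eff}}{x^2},\qquad \Omega_\chi h^2=\frac{2.74\times10^8}{\rm GeV}\,Z(\infty). \tag{6}$$

Here $Z_{\rm eq}\propto m\,x^{3/2}e^{-x}(1+nw)/h_{\rm eff}$ and $w=r^{3/2}e^{-\delta x}$. We start in equilibrium at $x_0=20$. For relic densities near (1), the relaxation rate $2LZ_{\rm eq}$ is about 20 or more there, so the earlier history is erased. We take $g_*^{1/2}\le10$, and logarithmic temperature slopes of at most 2 for $g_*^{1/2}$ and $h_{\rm eff}$, as appropriate for the Standard Model plasma [12].

Consider a second model, marked by tildes, and suppose that for all $x\ge x_0$

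$$\tilde L\le e^{k}L+\nu(x),\qquad \tilde Z_{\rm eq}\ge e^{-k}Z_{\rm eq},$$

with $k$ constant and $\nu\ge0$. Then

$$\frac1{\tilde Z(\infty)}\le\frac{e^k}{Z(\infty)}+\int_{x_0}^\infty\nu\,dx . \tag{7}$$

To prove this, note that $Z\ge Z_{\rm eq}$ because $Z_{\rm eq}$ decreases. Hence $U=1/Z$ obeys $U'=Lf$, where $f=1-U^2Z_{\rm eq}^2$ lies in $[0,1]$. Put $V=e^kU+\int_{x_0}^x\nu$. Since $V\tilde Z_{\rm eq}\ge UZ_{\rm eq}$,

$$V'=e^kLf+\nu\ \ge\ \tilde Lf\ \ge\ \tilde L\,(1-V^2\tilde Z_{\rm eq}^2).$$

Subtracting the equation for $\tilde U$ gives $(V-\tilde U)'\ge-\tilde L\tilde Z_{\rm eq}^2(V+\tilde U)(V-\tilde U)$. The difference $V-\tilde U$ is nonnegative at $x_0$, so it stays nonnegative. This proves (7) without any freeze-out approximation.

The effective cross section of the observed states is

$$\sigma_{\rm eff}=n\sigma_*\,\frac{2q^2A/x+2qBw+Cw^2}{(1+nw)^2},\qquad \sigma_*=\frac{g'^4}{32\pi M^2}. \tag{8}$$

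The three terms come from initial states with zero, one and two sleptons. The first is the $p$-wave process $\chi\chi\to\ell\bar\ell$, for which [13]

$$A=\frac{8r^2(1+r^4)}{(1+r^2)^4}=1-\left(\frac{r^2-1}{r^2+1}\right)^4 . \tag{9}$$

For $\chi\phi\to\ell X$ at threshold, let $N^\mu$ be the common four-velocity, $\sqrt s=M+m$ and $\zeta_X=m_X^2/s$. The slepton propagator has denominator $d_X=\sqrt s\,(M-m\zeta_X)$. For a vector boson of polarization $e$ and coupling $g_X=g'c_W$ or $g's_W$, and for the Higgs boson, the amplitudes are

$$y g_X\,\bar u_\ell\left[\frac{\not e\,\not N}{\sqrt s}-\frac{2M\,N\!\cdot e}{d_X}\right]P_Lu_\chi,\qquad \frac{y\kappa g'^2v}{2d_h}\,\bar u_\ell P_Lu_\chi ,$$

where $v=246$ GeV. Each polarization amplitude equals $yg'\alpha_X/\sqrt s$ times a spinor factor of mean square $mE_\ell$. This gives

$$B=\frac{2r}{1+r}\,b,\qquad b=\frac12\sum_X(1-\zeta_X)^2|\alpha_X|^2, \tag{10}$$

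$$\alpha_\gamma=c_W,\quad \alpha_{Z_T}=s_W,\quad \alpha_{Z_L}=\frac{s_W\sqrt{\zeta_Z}\,\Delta}{M-m\zeta_Z},\quad \alpha_h=\frac{\kappa s_Wm_Z}{M-m\zeta_h},$$

with each transverse entry counted twice.

Neutralino exchange in $\phi\phi\to\ell\ell$ gives $\sigma v=y^4m^2/[4\pi(M^2+m^2)^2]$ for equal flavors, and half of this for unequal flavors. Writing $\sigma_*P$ for the $\phi\phi^*$ cross section, we have

$$C=\frac{8(n+1)q^2r^2}{(1+r^2)^2}+\frac P2 . \tag{11}$$

Put $z_X=m_X^2/M^2$ and $\beta_X=\sqrt{1-z_X}$, with $\beta_t=0$ below the top threshold. The contact, slepton-exchange and Higgs-exchange diagrams give

$$\begin{aligned}P={}&4c_W^4+8c_W^2s_W^2\left(1-\frac{z_Z}4\right)+\frac{\beta_Z}2\left(2a_T^2+a_L^2\right)\\&+\kappa^2\,\frac{\beta_W(4-4z_W+3z_W^2)+6z_t\beta_t^3}{(4-z_h)^2}+\frac{\kappa^2\beta_h}8\left[\frac{4+2z_h}{4-z_h}-\frac{4\kappa s_W^2z_Z}{2-z_h}\right]^2 .\end{aligned} \tag{12}$$

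The terms are $\gamma\gamma$, $\gamma Z$, $ZZ$, $WW$, $t\bar t$ and $hh$, in that order. The $ZZ$ amplitudes, in units of $g'^2$, are

$$a_T=2s_W^2+\frac{\kappa z_Z}{4-z_h},\qquad a_L=\frac{2s_W^2z_Z}{2-z_Z}+\frac{\kappa(2-z_Z)}{4-z_h}.$$

In the region (3) we have $z_Z\le0.48$, $z_h\le0.9$, $\zeta_Z\le0.121$ and $\zeta_h\le0.227$. The two photon terms of (12) then sum to between 3.61 and 3.79. The other four are at most 0.59, 0.42, 0.12 and 0.24. Hence

$$A\ge0.9999,\qquad 0.947\le b\le1.056,\qquad 5.37\le C\le6q^2+2.6 . \tag{13}$$

*The coupling.* The numerator of (8) is a quadratic polynomial in $y^2$ with nonnegative coefficients. Its logarithmic slope in $y$ therefore lies between 0 and 4, and $Z_{\rm eq}$ does not depend on $y$.

*The splitting.* The factor $w$ has logarithmic slope $-\delta x$, which is unbounded. However, it becomes steep only where the term $A/x$ has taken over. Put $t=\delta x$, and first vary only the exponential in $w$:

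$$-\frac{\partial\ln\sigma_{\rm eff}}{\partial\ln t}=\frac{t\,(2qBw+2Cw^2)}{2q^2A/x+2qBw+Cw^2}-\frac{2tnw}{1+nw}. \tag{14}$$

The subtracted term lies between 0 and $2nr^{3/2}/e<1.7$. Since $1/x=\delta/t$, the first term is at most 4 if

$$t\left[2qBw\,(t-4)+Cw^2(2t-4)\right]\le8q^2A\,\delta . \tag{15}$$

Now $(2t-4)e^{-t}\le2e^{-3}$, and (13) gives $Cr^{3/2}/qB\le10.7$. The left side of (15) is therefore at most

$$2qBr^{3/2}\;t\,(t-3.46)\,e^{-t}\le0.115\,q\,r^2 .$$

Here we used $Br^{3/2}\le1.056\,r^2$, and the fact that $t(t-3.46)e^{-t}$ peaks at $t=4.73$ with a value below 0.054. Thus (15) holds if $\delta\ge0.0152\,r^2$, which is true throughout (3). The slope (14) is at most 4 in magnitude at every temperature.

It remains to vary $r$ at fixed $t$ and $M$. Differentiating (10) gives $|\partial\ln b/\partial\ln r|\le0.1$. The three terms in the numerator of (8) then have logarithmic slopes between $-0.01$ and 3, and the denominator contributes between $-2.1$ and 0. The factor $g_*^{1/2}(m/x)$ adds at most 2 in magnitude. Since $d\ln r/d\ln\delta\le1/11$,

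$$\left|\frac{\partial\ln L}{\partial\ln\delta}\right|\le4+\frac5{11}<4.5 .$$

The corresponding slope of $Z_{\rm eq}$ is at most $nr^{3/2}/e+4.5/11<1.3$.

*The overall mass.* At fixed $\delta$, the quantities $\sigma_*$, $z_X$ and $\zeta_X$ all scale as $M^{-2}$. Equation (10) gives $|\partial\ln b/\partial\ln M|<0.25$. Differentiating the last five terms of (12) in turn gives

$$\left|\frac{\partial P}{\partial\ln M}\right|\le0.4+3.7+1.0+0.7+3.3<10 .$$

The last entry includes the slope of $\beta_h$, which is $z_h/(1-z_h)\le9$. By (13), the logarithmic slope of $C$ is below 1. The slope of $L$ is therefore at most $2+1+2=5$, and that of $Z_{\rm eq}$ is at most 3.

The region (3) is convex in $(\ln y,\ln\delta,\ln M)$. Integrating the slopes along a straight line shows that $\ln L$ and $\ln Z_{\rm eq}$ each change by at most $D$.

## 4. ANALYSIS FOR THE UNOBSERVED STATES

The unmeasured parameters act in two ways. They modify the channels already present in (8), which gives $\eta$. They also open new $\chi\chi$ channels, which gives $\rho$.

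We begin with $\tan\beta$, whose effect does not decouple. The pure Higgs terms of (12) sum to $\kappa^2F/2$, where

$$F=\frac{2\beta_W(4-4z_W+3z_W^2)+\beta_Z(4-4z_Z+3z_Z^2)+\beta_h(2+z_h)^2+12z_t\beta_t^3}{(4-z_h)^2}.$$

For $z\le1/2$ one has $\sqrt{1-z}\,(4-4z+3z^2)\le4(1-z)$. Also $\beta_h(2+z_h)^2\le4.48$ and $12z_t\beta_t^3\le2.24$. For any incoming mass above 130 GeV, it follows that

$$F\le\frac{2\,(9.36-2.7z_h)}{(4-z_h)^2}<1.46 . \tag{16}$$

In $\kappa\,\partial P/\partial\kappa$, the pure Higgs terms contribute at most $F$. The $ZZ$ interference adds at most 0.22, and slepton exchange only reduces the $hh$ contribution, leaving it positive. The logarithmic slope of $C$ in $\kappa$ is thus at most $1.68/(2\times5.37)<0.16$. That of $b$ is at most $s_W^2z_Z/0.947<0.12$. For $\tan\beta\ge10$ we have $|\ln(\kappa/0.99)|\le0.01006$, so $\ln\sigma_{\rm eff}$ changes by at most 0.00161.

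Next we integrate out the higgsinos. At order $1/\mu$ they shift the bino mass by $-g'^2\sin2\beta\,H^\dagger H/2\mu$. At order $1/|\mu|^2$ they multiply its kinetic term by $1+g'^2H^\dagger H/2|\mu|^2$ and couple it to the Higgs current. We rescale $\chi$, absorb the vacuum values into the measured $m$ and $y$, and add heavy sfermion exchange after a Fierz transformation. With $\epsilon=s_Wm_Z/|\mu|$ and $\mathcal H=H^\dagger H-v^2/2$, the result is

$$\begin{aligned}\Delta\mathcal L={}&-\tfrac12\mathcal H\,\bar\chi(c_s+ic_p\gamma_5)\chi+\frac{\epsilon^2}{v^2}\mathcal H\left(y\phi\bar\ell P_L\chi+{\rm h.c.}\right)\\&+\tfrac12\bar\chi\gamma^\mu\gamma_5\chi\Big[c_A\,iH^\dagger\overleftrightarrow D_\mu H+g'^2\sum_f\pm Y_f^2\,\bar f\gamma_\mu\big(m_{\tilde f}^2\big)^{-1}f\Big].\end{aligned} \tag{17}$$

The sum runs over the chiral fermions with heavy partners, and the sign depends on chirality. Each $(m_{\tilde f}^2)^{-1}$ is a Hermitian flavor matrix of norm at most $\Lambda^{-2}$. For any phase of $\mu$,

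$$|c_p|v\le g'\epsilon\sin2\beta,\qquad |c_s|v\le g'\epsilon\,\xi,\qquad |c_A|=\frac{\kappa\epsilon^2}{v^2},\qquad \xi=\sin2\beta+\frac m{|\mu|}. \tag{18}$$

For real $\mu$, the coupling $c_s$ agrees with Eq. (6) of Ref. [3]. The wino and gluino do not contribute at this order.

*Existing channels.* The operators (17) leave $\phi\phi$ and $\phi\phi^*$ annihilation unchanged. In $\chi\chi\to\ell_R\bar\ell_R$ they add $Z$ exchange. On its own this would give a cross section of at most $\epsilon^4g'^4s/[32\pi x(s-m_Z^2)^2]$, with $s=4m^2$. Its ratio to $2q^2A\sigma_*/x$ is at most $(0.47\epsilon^2)^2$. By the triangle inequality for amplitudes, this channel changes by a fraction less than $\epsilon^2$.

In $\chi\phi\to\ell Z$ and $\ell h$, the operators add neutralino exchange and a contact term. The exchange diagram contains

$$\frac{\bar u_\ell P_L\,(m-M\not N)\,\Gamma\,u_\chi}{\sqrt s\,(m-M\zeta_X)},$$

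where $\Gamma$ is the new vertex. Since $\not Nu_\chi=u_\chi$, the factor $m-M\not N$ reduces to $-\Delta$ for the scalar and transverse axial vertices, and to $\sqrt s$ for the pseudoscalar vertex. For a longitudinal $Z$ the numerator cancels the propagator. The shifts of the amplitudes in (10) are

$$|\alpha'_{Z_T}|=\frac{\kappa\epsilon^2\Delta}{2s_W(m-M\zeta_Z)},\qquad |\alpha'_{Z_L}|=\frac{\kappa\epsilon\sqrt s}{2|\mu|},\qquad \alpha'_h=\frac{\epsilon\sqrt s}{2|\mu|}-\frac{v\,(\Delta\,c_s+i\sqrt s\,c_p)}{g'(m-M\zeta_h)} . \tag{19}$$

The CP-odd term is imaginary and does not interfere. The only interference of order $1/\mu$ is suppressed by $\Delta$.

The interference terms of order $\epsilon^2$ from $Z_T$, $Z_L$ and the contact vertex are at most $0.116\epsilon^2$, $0.052\epsilon^2$ and $\epsilon^2$. For the rest we use $(1-\zeta_h)\alpha_h\le0.334$ and $(1-\zeta_h)/(1-r\zeta_h)\le1.04$. The change in $b$ is then at most

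$$1.17\epsilon^2+0.035\,\epsilon\xi+\frac{\epsilon^2}2\left[\frac{M^2}{\Lambda^2}+\left(\frac M\Lambda+0.11\xi\right)^2+(2.2\sin2\beta)^2\right]. \tag{20}$$

Dividing by 0.947 gives a fractional change of at most 0.00092 for $\Lambda=2$ TeV. This bound exceeds $\epsilon^2$, so it covers the $\chi\chi$ term of (8) as well.

The heavy Higgs doublet $H_2$ enters through $H^\dagger H_2+{\rm h.c.}$, with coefficient $\sin2\beta\,[g'^2|\phi|^2/2+\kappa m_Z^2H^\dagger H/v^2]$, and through its top coupling, which carries a factor $\cot\beta$. Its exchange changes the Higgs couplings in (10) and (12) by a fraction of at most $6m_Z^2\sin^22\beta/m_A^2$. It changes the $t\bar t$ amplitude by a further fraction of at most $8M^2\cos^2\beta/\kappa m_A^2$. With the channel weights found above, the effect on $\ln\sigma_{\rm eff}$ is below $0.00015\,(2\ {\rm TeV}/\Lambda)^2$.

Adding the three effects gives, for $\Lambda=2$ TeV,

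$$\eta=0.00161+0.00092+0.00015<0.0027 . \tag{21}$$

*New channels.* All other final states produced by (17) are absent from (8), so they can only increase the rate. Let $\beta_\chi$ be the neutralino velocity in the center-of-mass frame, with $\langle\beta_\chi^2\rangle=3/2x$. The spin-averaged square of the first bilinear in (17) is $s(c_p^2+c_s^2\beta_\chi^2)/2$. For the axial current it is $2m^2$ for the time component and $s\beta_\chi^2$ for the space components. These three sources do not interfere, because their final states differ in angular momentum or parity.

The first bilinear couples to $H^\dagger H$ just as $|\phi|^2$ does. It gives $\sigma v=F\,(c_p^2+c_s^2\beta_\chi^2)/8\pi$, with $F$ evaluated at mass $m$ and bounded by (16).

The time component couples to the divergence of the current in square brackets in (17). The two $Zh$ diagrams cancel, and only final states containing a top quark remain. An axial top coupling $a$ gives $\sigma v\le3a^2m_t^2/2\pi$. With flavor matrices $G_L$ and $G_R$ as couplings, $2am_t$ is replaced by the Frobenius norm of $\hat mG_R-G_L\hat m$, where $\hat m$ is the quark mass matrix. Since $\hat m$ has rank one, this norm is at most $m_t(\|G_L\|+\|G_R\|)$. For any flavor structure we may therefore use

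$$2a\le|c_A|+\left(\frac1{36}+\frac49\right)\frac{g'^2}{\Lambda^2}\le\frac{13}{18}\,\frac{g'^2}{\Lambda^2}.$$

For the space components, a massless chiral fermion with coupling matrix $G$ gives $\sigma v={\rm tr}(G^2)\,s\beta_\chi^2/12\pi$. The top mass only lowers the sum over chiralities. The sfermions give $\sum{\rm tr}\,G^2\le(77/18)\,g'^4/\Lambda^4$, because $\sum Y_f^4=95/18-n$. The operator $c_A$ gives the same expression with ${\rm tr}\,G^2$ replaced by

$$\frac{c_A^2}{(1-\zeta_Z)^2}\left[16.4\,\zeta_Z^2+\tfrac12(1-4\zeta_W)^{3/2}(1+20\zeta_W+12\zeta_W^2)+\tfrac12\bar\beta\,(\bar\beta^2+12\zeta_Z)\right].$$

Here $s=4m^2$, and $\bar\beta$ is the $Zh$ momentum divided by $m$, so that $\bar\beta^2\le1-4\zeta_Z$. The terms in the bracket are $f\bar f$, $WW$ and $Zh$, and are at most 0.26, 0.94 and 1. Since $(1-\zeta_Z)^{-2}\le1.31$, the total is below $3c_A^2$.

Combining the sfermion and $Z$ amplitudes with the triangle inequality, the new channels add to $\sigma_{\rm eff}$ at most

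$$\sigma_{\rm new}=\frac3{16\pi}\left(c_p^2+\frac{3c_s^2}{2x}\right)+\frac{g'^4}{\Lambda^4}\left[\frac{3m_t^2}{8\pi}\left(\frac{13}{18}\right)^2+\frac{m^2}{2\pi x}\left(\sqrt{\frac{77}{18}}+\frac{\sqrt3}4\right)^2\right]. \tag{22}$$

For $\Lambda=2$ TeV, $m\le250$ GeV and $\sin2\beta\le0.2$, this is below $(4.4+74/x)\times10^{-12}\ {\rm GeV}^{-2}$. The integral in (7) then contributes to $1/\Omega_\chi h^2$ at most

$$\rho=1.18\times10^{11}\ {\rm GeV}^2\int_{20}^\infty\frac{\sigma_{\rm new}}{x^2}\,dx\le0.037 . \tag{23}$$

We now apply (7) twice with $k=D+\eta$. Taking the true model as the tilded one gives the right side of (4). Exchanging the two models and setting $\nu=0$ gives the left side. The heavy sfermions enter only through $\rho$, so the upper limit on $\Omega_\chi$ does not depend on them.

## 5. ANALYSIS FOR THE ILC500

Table 1 shows the outcome for $\Omega_0h^2=0.12$. The entries for 1 and 5 TeV follow from (20)–(23) in the same way. The value 5 TeV is the decoupling scale used in Ref. [3].

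| $\Lambda$ | $\eta$ | $\rho$ | Range of $\ln(\Omega_\chi/\Omega_0)$ at $D=0$ | Total error, set I | Total error, set II |
|---|---|---|---|---|---|
| 1 TeV | 0.0057 | 0.40 | −5.4% to +0.57% | 4.0% | 3.5% |
| 2 TeV | 0.0027 | 0.037 | −0.72% to +0.27% | 1.5% | 1.0% |
| 5 TeV | 0.0019 | 0.003 | −0.23% to +0.19% | 1.2% | 0.71% |

*Table 1: Limits on the effect of the unobserved sector, and upper limits on the standard deviation of $\ln\Omega_\chi$ under any prior for that sector.*

The last two columns rest on the following assumed fractional errors in $(y,\delta,M)$. Set I is (0.2%, 0.1%, 0.035%), and set II is (0.1%, 0.05%, 0.035%). Both are modeled on studies of a 143 GeV selectron, and they would be harder to reach near the kinematic limit.

Ref. [11] finds 50 MeV for $M$ from a threshold scan, and 0.2% for the bino coupling with 500 fb$^{-1}$. The latter includes uncertainties from heavier neutralinos, which are absent here. The amplitude for $e^-_Re^+\to\phi\phi^*$ is proportional to

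$$\frac{q\,s}{m^2-t}-1-\frac{s_W^2m_Z^2}{s-m_Z^2},$$

where $s$ and $t$ are now the Mandelstam variables. For $300\le\sqrt s\le500$ GeV the slepton velocity $\beta_\phi$ is at most 0.85. The first term is then at least $2q/(1+\beta_\phi)>1.027$, while the subtracted terms total less than 1.024. The cross section thus grows faster than $y^4$ at every angle. At fixed masses, its fractional error therefore bounds the first term of (5). Set II assumes a 0.4% cross section measurement.

The splitting is measured directly. The decay electrons have a flat energy spectrum with mean $(\sqrt s/4)(1-r^{-2})$ and relative spread $\beta_\phi/\sqrt3$. For $M=143$ GeV, $m=135$ GeV and $\sqrt s=400$ GeV, Ref. [6] gives a selectron cross section of about 480 fb and, for smuons, an efficiency of 60%. With these figures the statistical error on $\delta$ is 0.08% for 500 fb$^{-1}$ and 0.05% for 1.5 ab$^{-1}$. This count omits radiation and detector systematics, and serves only to motivate the two sets.

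For independent errors, the Efron–Stein inequality [14] bounds the variance of a function with slopes at most $K_i$ by $\sum K_i^2\sigma_i^2$. With the slopes in (5), the experimental standard deviation is at most 0.94% for set I and 0.50% for set II. Arbitrary correlations would raise these to at most 1.43% and 0.80%. The unobserved sector adds a quantity confined to the range in Table 1, whose standard deviation cannot exceed half the width of that range. The totals in the table add this half-width linearly to the error for independent measurements.

For $\Lambda\ge2$ TeV, these upper limits lie below the ILC500 forecasts of 1.8% [4] and 3.4% [5], and with set II they reach the accuracy of (1). They include the CP phases and heavy-sector flavor mixing that those scans omit. The neutralino mixing that dominated the error in Ref. [5] is absorbed into the measured $y$.

The comparison has three limitations. First, it is between different spectra. We assume a mass gap and a range of $\tan\beta$ that the ILC500 cannot itself establish, and the numerical gain is lost at $\Lambda=1$ TeV. Second, we do not treat a light mixed stau or the focus point region, and we do not reach the 0.24% found for LCC1 with 1 TeV data. Third, like those of Refs. [4, 5], our errors are parametric. An actual test against (1) would need $\Omega_0$ with full thermal averages and loop corrections. Among these, the non-decoupling corrections to $y$ [10] are already included in its measured value, but those to $\kappa$ are not.
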